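\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\bs}{\backslash}
\newcommand{\bsig}{\bar\sigma}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\el}{\mathrm{ell}}

\title{Generalized Shalika Models and Tate's Functional Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

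\begin{document}
\maketitle

\begin{abstract}
\noindent
Beuzart-Plessis and Wan proved that the local Jacquet--Langlands correspondence preserves the multiplicities of generalized Shalika models of discrete series. We give a short proof of this theorem and of the multiplicity formula behind it. No truncation is needed. Tate's functional equation expands the geometric side exactly, and the non-elliptic terms vanish because of a polynomial identity obtained by dissecting a simplex.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\pi$ be an irreducible representation of a $p$-adic reductive group $G$, and let $\chi$ be a character of a spherical subgroup $H$. Since Waldspurger's work on the Gross--Prasad conjecture \cite{Wal10}, one way to study $\dim\Hom_H(\pi,\chi)$ has been to express it through the character of $\pi$, by means of a local trace formula on $H\bs G$. Character identities then become identities between multiplicities.

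For generalized Shalika models this was carried out by Beuzart-Plessis and Wan \cite{BW19}. Inner forms of $\GL_4$ had been studied earlier by Gan and Takeda \cite{GT}, using theta correspondences. The result of \cite{BW19} was later recovered in \cite{BW23} from a trace formula for a much larger class of varieties. In both \cite{BW19} and \cite{BW23}, most of the work goes into truncating the geometric side in the manner of Arthur and comparing the weights that arise. The purpose of this paper is to show that this step can be avoided for Shalika models.

\subsection{Main results}

Let $F$ be a finite extension of $\mathbb{Q}_p$ and let $\CA$ be a central simple $F$-algebra of degree $n$, with reduced trace $\Tr$ and reduced norm $N$. Put $G_1=\CA^\times$ and $G=\GL_2(\CA)$, and write
$$[a,b]=\begin{pmatrix}a&0\\0&b\end{pmatrix},\qquad u(X)=\begin{pmatrix}1&X\\0&1\end{pmatrix}.$$
The Shalika subgroup is $H=\{[h,h]u(X): h\in G_1,\ X\in\CA\}$. Fix a nontrivial character $\psi$ of $F$ and any character $\omega$ of $F^\times$, and abbreviate $\omega(N(h))$ to $\omega(h)$. For an irreducible smooth representation $\pi$ of $G$, set
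$$\chi([h,h]u(X))=\omega(h)\psi(\Tr X),\qquad m(\pi,\omega)=\dim\Hom_H(\pi,\chi).$$
By a discrete series we mean an essentially square-integrable irreducible representation.

\begin{thm}[Beuzart-Plessis--Wan]\label{main1}
Let $\CA$ and $\CA'$ be central simple $F$-algebras of degree $n$. If the discrete series $\pi$ of $\GL_2(\CA)$ and $\pi'$ of $\GL_2(\CA')$ are related by the Jacquet--Langlands correspondence, then $m(\pi,\omega)=m(\pi',\omega)$.
\end{thm}

As in \cite{BW19}, this is deduced from a multiplicity formula. Let $Z=F^\times$, viewed as the center of $G_1$ and of $G$. Let $\CT$ be a set of representatives for the conjugacy classes of maximal tori of $G_1$, and let $\CT_\el\subset\CT$ consist of the elliptic ones. We write $W_T$ for the Weyl group of $T$ in $G_1$, $D$ for the Weyl discriminant of $G_1$, and $\Theta_\pi$ for the character of $\pi$.

\begin{thm}[Beuzart-Plessis--Wan]\label{main2}
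Let $\pi$ be a discrete series of $G$ with central character $\omega^n$. For $T\in\CT_\el$ and $t\in T$ regular in $G_1$, the limit
\begin{equation}\label{cpi}
c_\pi(t)=\frac12\lim_{\lambda\in F^\times,\ \lambda\to1}|1-\lambda|^n\,\Theta_\pi([t,\lambda t])
\end{equation}
exists, and
\begin{equation}\label{mult}
m(\pi,\omega)=\sum_{T\in\CT_\el}|W_T|^{-1}\int_{Z\bs T}D(t)^2c_\pi(t)\,\omega(t)^{-1}dt.
\end{equation}
Here $\vol(Z\bs T)=1$, and the integrals converge absolutely.
\end{thm}

By \cite[Proposition 4.5.1]{BP20}, $c_\pi(t)$ is the coefficient of the regular nilpotent orbit in the local expansion of $\Theta_\pi$ at $[t,t]$. So \eqref{mult} is the formula of \cite{BW19}. We shall only use the definition \eqref{cpi}.

\subsection{Organization of the paper and remarks on the proofs}

Section \ref{prelim} lists the facts we quote. They belong to the general harmonic analysis of reductive groups, and none of them involves $H$. In Section \ref{formula} we write $m(\pi,\omega)$ as the integral over $H\bs G$ of a kernel built from a matrix coefficient $f$ of $\pi$, and we state the geometric expansion of this integral. The two equalities are proved in Sections \ref{spec} and \ref{geom}. Theorem \ref{main1} is deduced in Section \ref{appl}.

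The new argument is in Section \ref{geom}. There is a natural function $\tau:H\bs G\to\mathbb{Z}$, the valuation of a determinant, and on each of its level sets the kernel has compact support. We therefore insert the factor $q^{-s\tau}$ into the integral. Tate's functional equation turns the result into a finite sum
$$\sum_{T\in\CT}|W_T|^{-1}\,\Gamma_T(s)\,M_T(s).$$
If $T$ has split rank $d$, the gamma factor $\Gamma_T$ has a pole of order $d$ at $s=0$. The Taylor coefficients of $M_T$ come from orbital integrals of $f$ at the elements $[t,t]u(1)$, weighted by powers of $\tau$. For $d\geq2$, an elementary identity (Lemma \ref{poly}) writes each of $1,\tau,\dots,\tau^d$ as a sum of weights that cusp forms annihilate. So only the tori with $d=1$ contribute. This replaces the truncation, the $(G,M,\theta)$-orthogonal sets, the $\theta$-weighted orbital integrals and the change of weight of \cite{BW19}.

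Several ideas are borrowed. The plan of computing one integral in two ways, and the final deduction of Theorem \ref{main1}, are those of \cite{BW19}. Section \ref{spec} shortens the spectral argument given there, which goes back to \cite{BP18} and \cite[Theorem 6.4.1]{SV}. Lemma \ref{est} and Proposition \ref{ell} are simplified forms of an estimate and a limit formula in \cite[\S5]{BW19}. They are proved here, and no result of \cite{BW19} or \cite{BW23} is used. Formulas for regular germs as weighted integrals over non-semisimple classes appear in general in \cite{BW23}. Tate integrals enter the unipotent term of the trace formula for $\GL_2$ in \cite[\S16]{JL}. The open orbit in Lemma \ref{kill} is an instance of induction of conjugacy classes \cite{LS}. The dissection in Lemma \ref{poly} uses regular triangulations \cite[Chapter 7]{GKZ}, and is in the spirit of Arthur's proof of his descent formula \cite[Appendix]{Art88}.

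\section{Preliminaries}\label{prelim}

\subsection{Groups, measures, notations}

Let $\varpi$ be a uniformizer of $F$ and $q$ the order of the residue field. Logarithms are to base $q$, except for the natural logarithm $\ln$. Fix a maximal order $\CO\subset\CA$ and put $K_1=\CO^\times$ and $K=\GL_2(\CO)$. For $a\in\CA$ write $\nu(a)=|N(a)|=q^{-v(a)}$. Thus $v(\varpi)=n$, and multiplication by $a$ on either side scales the additive Haar measure of $\CA$ by $\nu(a)^n$. By the Iwasawa decomposition, the formula
$$\tau([a,b]u(X)k)=v(a)-v(b),\qquad k\in K,$$
defines a function on $H\bs G/K$.

Fix Haar measures on $G_1$ and $\CA$. Give $K$, $K_1$ and $\CO_F^\times\subset Z$ volume $1$. On $G$ we use the measure $da\,db\,dX\,dk$ in the coordinates $[a,b]u(X)k$, and on $H$ the measure $dh\,dX$ in the coordinates $[h,h]u(X)$. The quotient measure on $H\bs G$ is then $\nu(g)^{-n}dg\,dk$ in the coordinates $[g,1]k$.

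A torus $T\in\CT$ is the unit group of an \'etale subalgebra $E=E_1\times\dots\times E_d\subset\CA$ of dimension $n$, where the $E_i$ are fields. It is elliptic if and only if $d=1$. We fix a Haar measure on $T$, with $\vol(Z\bs T)=1$ in the elliptic case. On $E$, the maps $\Tr$ and $N$ are the trace and norm of $E/F$. The trace form gives a decomposition of $E$-bimodules $\CA=E\oplus E^\perp$, and $X\mapsto X_E$ denotes the projection to $E$. For $t$ in the set $T_\reg$ of regular elements, $D(t)=|\det(1-\Ad t\mid E^\perp)|$.

For $x$ in $G_1$ or $G$, let $\|x\|$ be the least $|c|$, $c\in F^\times$, such that $c^{-1}x$ has entries in $\CO$. Put
$$\sigma(x)=1+\log\max(\|x\|,\|x^{-1}\|),\qquad \bsig(x)=\inf_{z\in Z}\sigma(zx).$$
We write $t^a=a^{-1}ta$. The notation $\ll$ means inequality up to a constant factor.

\subsection{Representations and standard estimates}

In the rest of this section, $\pi$ is a unitary discrete series of $G$, $\deg\pi$ is its formal degree, and $f$ is a finite sum of smooth matrix coefficients of $\pi$. Let $\Xi$ be Harish-Chandra's function on $G_1$. We have $\int_{K_1}\Xi(akb)dk=\Xi(a)\Xi(b)$. For $r$ large, $\Xi^2\sigma^{-r}$ is integrable on $G_1$ and $\Xi^2\bsig^{-r}$ is integrable on $Z\bs G_1$ \cite[\S II.1]{Wal03}.

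The function $f$ is a Harish-Chandra Schwartz function modulo $Z$ \cite[\S III.1]{Wal03}. So the estimate for constant terms \cite[Proposition II.4.5]{Wal03} gives, for every $r>0$,
\begin{equation}\label{const}
\int_\CA|f([a,b]u(X))|\,\sigma(u(X))^r\,dX\ll \nu(b^{-1}a)^{-n/2}\,\Xi(a)\Xi(b)\,\big(\bsig(a)\bsig(b)\sigma(b^{-1}a)\big)^{-r}.
\end{equation}

Let $T\in\CT$. By \cite[Corollary 2]{Clo} and the inequality $\bsig(t)\ll\bsig(t^a)$, for every $r'>0$ there is $r>0$ such that
\begin{equation}\label{orb}
D(t)^{1/2}\int_{T\bs G_1}\Xi(t^a)\,\bsig(t^a)^{-r}da\ll\bsig(t)^{-r'},\qquad t\in T_\reg.
\end{equation}
Choose a measurable set $\CR\subset G_1$ of representatives for $T\bs G_1$, each of which minimizes $\sigma$ on its coset. We give $\CR$ the quotient measure. Then (\cite[\S18]{Kot}, \cite[\S1.2]{BP18})
\begin{equation}\label{rep}
\sigma(a)\ll\bsig(t^a)\,(1+|\log D(t)|),\qquad a\in\CR,\ t\in T_\reg.
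\end{equation}
Finally, for every $k>0$ and all sufficiently large $r$,
\begin{equation}\label{logD}
\int_{Z\bs T}(1+|\log D(t)|)^k\,\bsig(t)^{-r}dt<\infty.
\end{equation}
Indeed, $D(t)$ is the product of the numbers $|1-\alpha(t)|$ over the roots $\alpha$. The mean of $|\log|1-\alpha(t)||^k$ over a coset $t_0T^c$ of the maximal compact subgroup is $\ll\bsig(t_0)^k$, and $T/ZT^c$ is a finitely generated abelian group.

\subsection{Cusp forms and weighted orbital integrals}

By \cite[Theorem 29]{HC}, $f$ is a cusp form. That is, for the unipotent radical $U$ of any proper parabolic subgroup of $G$, we have the absolutely convergent identity
\begin{equation}\label{cusp}
\int_Uf(xuy)\,du=0,\qquad x,y\in G.
\end{equation}

We also need Arthur's formula for characters as weighted orbital integrals, for the single Levi subgroup $L=G_1\times G_1$. It is proved in \cite{Art87} for supercuspidal representations; for discrete series see \cite[\S1.6]{BP18}. Define $\bar\tau$ like $\tau$, using lower triangular unipotent matrices. With our measures, Arthur's weight is $v_L=\frac1n|\tau-\bar\tau|$. If $T\in\CT_\el$ and $\gamma\in T\times T$ is regular in $G$, then
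\begin{equation}\label{arthur}
\frac{f(1)}{\deg\pi}\,\Theta_\pi(\gamma)=-\int_{(T\times T)\bs G}f(x^{-1}\gamma x)\,v_L(x)\,dx.
\end{equation}
The projection of the lattice $u(Y)\CO^2$ to the first coordinate is $\CO+Y\CO$. It follows that
\begin{equation}\label{weight}
v_L([a,b]u(Y)k)=\frac2n\rho(Y),\qquad\text{where }\rho(Y)=\frac1n\log\frac{\vol(\CO+Y\CO)}{\vol(\CO)}.
\end{equation}
Clearly $0\le\rho(Y)\ll\sigma(u(Y))$ and $|\rho(Y+Y')-\rho(Y)|\le\rho(Y')$.

\section{A multiplicity formula for generalized Shalika models}\label{formula}

Let $\pi$ be a discrete series with central character $\omega^n$, and write $|\omega|=|\cdot|^{2\kappa}$. Replace $\omega$ by $\omega|\cdot|^{-2\kappa}$, and twist $\pi$ by the $(-\kappa)$-th power of the absolute value of the reduced norm of $G$. Neither side of \eqref{mult} changes. So, until the end of Section \ref{geom}, we assume that $\omega$ and $\pi$ are unitary.

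Fix an invariant inner product on $\pi$, linear in the first variable, and a smooth vector $w_0$ with $(w_0,w_0)=\deg\pi$. Put
$$f(x)=\int_K(\pi(xk)w_0,\pi(k)w_0)\,dk,\qquad K_f(x)=\int_{Z\bs H}f(x^{-1}hx)\chi(h)^{-1}dh.$$
Then $f$ is invariant under conjugation by $K$, and $f(1)=\deg\pi$. By \eqref{const}, every matrix coefficient of $\pi$ is integrable over $Z\bs H$. So $K_f$ is a well-defined function on $H\bs G/K$. Theorem \ref{main2} is an immediate consequence of the next statement.

\begin{thm}\label{trace}
The function $K_f$ is integrable on $H\bs G$, the limits \eqref{cpi} exist, and
$$m(\pi,\omega)=\int_{H\bs G}K_f(x)\,dx=\sum_{T\in\CT_\el}|W_T|^{-1}\int_{Z\bs T}D(t)^2c_\pi(t)\,\omega(t)^{-1}dt,$$
where the last integrals converge absolutely.
\end{thm}

\section{The spectral side}\label{spec}

\begin{lem}\label{speclem}
The multiplicity $m(\pi,\omega)$ is finite. For $\ell\in\Hom_H(\pi,\chi)$ and $w\in\pi$, the function $x\mapsto\ell(\pi(x)w_0)\,(w,\pi(x)w_0)$ is integrable on $Z\bs G$.
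\end{lem}

\begin{proof}
Choose $e\geq1$ such that the normal subgroup $K(e)=1+\varpi^eM_2(\CO)$ of $K$ fixes $w_0$ and $\chi$ is trivial on $H\cap K(e)$. Consider $w'=\pi([g,1]k)w_0$ with $g\in G_1$ and $k\in K$. This vector is fixed by $u(gX)$ for all $X\in\varpi^e\CO$. So there is $c\geq0$, independent of $\ell$, such that $\ell(w')=0$ unless $g\in\varpi^{-c}\CO$.

Suppose that $g\in\varpi^{-c}\CO$, and let $K'=K(e+c)$. Since
$$[g,1]^{-1}\begin{pmatrix}1&0\\Y&b\end{pmatrix}[g,1]=\begin{pmatrix}1&0\\Yg&b\end{pmatrix},$$
the vector $w'$ is fixed by all elements of $K'$ with first row $(1,0)$. By the Iwahori factorization, $K'$ is the product of $H\cap K'$ and this subgroup. Hence $\ell(w')=\ell'(w')$, where $\ell'$ is the smooth linear form obtained by averaging $\ell$ over $K'$. In all cases, therefore,
$$|\ell(\pi([g,1]k)w_0)|\le|f_1([g,1]k)|,\qquad\text{where } f_1(x)=\ell'(\pi(x)w_0).$$
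As $G=H[G_1,1]K$ and $w_0$ generates $\pi$, the map $\ell\mapsto\ell'$ is injective. Its values lie in the finite-dimensional space $(\pi^\vee)^{K'}$, so $m(\pi,\omega)<\infty$.

The matrix coefficient $f_1$ is left $K'$-invariant, so \eqref{const} gives
$$|f_1([g,1]k)|\ll\int_\CA|f_1(u(X)[g,1]k)|\,dX\ll\nu(g)^{n/2}\,\Xi(g)\,\sigma(g)^{-r}.$$
Now write $x=[hg,h]u(X)k$, which lies in $H[g,1]k$, and apply \eqref{const} to $(\pi(x)w_0,w)$. The integral of the absolute value of our function is bounded by a multiple of
$$\int_{G_1}\int_{Z\bs G_1}\Xi(g)\,\Xi(hg)\,\Xi(h)\,\sigma(g)^{-r}\bsig(h)^{-r}dh\,dg.$$
Replacing $g$ by $k_1g$ and averaging over $k_1\in K_1$ turns $\Xi(hg)$ into $\Xi(h)\Xi(g)$. The result is finite for large $r$.
\end{proof}

We now prove the first equality of Theorem \ref{trace}. Define
$$B(w,w')=\int_{Z\bs H}(\pi(h)w,w')\chi(h)^{-1}dh=\int_{Z\bs H}(w,\pi(h)w')\chi(h)\,dh.$$
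For $\ell$ and $w$ as in the lemma, Fubini's theorem gives
\begin{equation}\label{schur}
\int_{H\bs G}\ell(\pi(x)w_0)\,B(w,\pi(x)w_0)\,dx=\int_{Z\bs G}\ell(\pi(x)w_0)\,(w,\pi(x)w_0)\,dx=\ell(w).
\end{equation}
For the last step, average $\ell$ over a compact open subgroup fixing $w$. This changes neither the integral nor $\ell(w)$. It makes $\ell$ smooth, so Schur's orthogonality relation applies.

Let $(\ell_i)$ be a basis of $\Hom_H(\pi,\chi)$, and choose $w_i\in\pi$ ($i\geq1$) with $\ell_i(w_j)=\delta_{ij}$. Since $B(\cdot,w')\in\Hom_H(\pi,\chi)$, we have $B(w',w')=\sum_i\ell_i(w')B(w_i,w')$. By \eqref{schur}, the function $x\mapsto B(\pi(x)w_0,\pi(x)w_0)$ is integrable on $H\bs G$, with integral $\sum_i\ell_i(w_i)=m(\pi,\omega)$. Its average under right translation by $K$ is $K_f$. \qed

\section{The geometric side}\label{geom}

Whenever a torus $T\in\CT$ is given, $E$, $d$ and $\CR$ are as in Section \ref{prelim}.

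\subsection{A family of non-semisimple orbits}

For $t\in T_\reg$ put $\tilde t=[t,t]u(1)$. The centralizer of $[t,t]$ in $G$ is $\GL_2(E)$. So the centralizer of $\tilde t$ is
$$C=\{[z,z]u(z'): z\in T,\ z'\in E\}=E[\varepsilon]^\times,\qquad\varepsilon=\begin{pmatrix}0&1\\0&0\end{pmatrix}.$$
It is a commutative subgroup of $H$ of dimension $2n$, independent of $t$.

For $a,b\in\CR$ and $X\in\CA$, set
$$y=(aXb^{-1})_E,\qquad X_0=a^{-1}yb.$$
For almost all $X$ we have $y\in T$. In that case let $Y\in E^\perp$ be the unique solution of $1+Y-t^{-1}Yt=y^{-1}aXb^{-1}$, and put $x_t=x_t(a,b,X)=u(Y)[y^{-1}a,b]$. A direct computation gives
\begin{equation}\label{xt}
x_t^{-1}\,\tilde t\,x_t=[t^a,t^b]u(X),\qquad\tau(x_t)=-v(X_0).
\end{equation}

In the coordinates $u(Y)[za,b]k$, with $Y\in E^\perp$, $z\in T$ and $a,b\in\CR$, an invariant measure on $C\bs G$ is $\nu(zab^{-1})^{-n}dY\,dz\,da\,db\,dk$. The substitution $X=a^{-1}z^{-1}(1+Y-t^{-1}Yt)b$ has $dX=D(t)\nu(zab^{-1})^{-n}dY\,dz$, for a suitable normalization of $dY$ independent of $t$. With this normalization, every integrable or nonnegative function $\varphi$ on $C\bs G/K$ satisfies
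\begin{equation}\label{meas}
D(t)\int_{C\bs G}\varphi(x)\,dx=\int_{\CR^2}\int_\CA\varphi(x_t(a,b,X))\,dX\,da\,db.
\end{equation}

\subsection{An estimate}

Put $\beta=\beta(a,b,X)=\sigma(a)+\sigma(b)+\sigma(u(X))+\sigma(y)$. Then $|\tau(x_t)|\ll\beta$ uniformly in $t$, and $\sigma(x_t)\ll\beta$ for each fixed $t$. The following lemma therefore justifies all the weighted integrals below.

\begin{lem}\label{est}
For every $k\geq0$ and $t\in T_\reg$, the integral
$$A_k(t)=\int_{\CR^2}\int_\CA|f([t^a,t^b]u(X))|\,\beta^k\,dX\,da\,db$$
is finite. Moreover $\int_{Z\bs T}D(t)A_k(t)\,dt<\infty$.
\end{lem}

\begin{proof}
Choose a lattice $\Lambda\subset\CO$ such that $f$ is right invariant under $u(\Lambda)$. Let $\beta_0=\beta-\sigma(y)$. It is constant on each coset $X+\Lambda$. Let $y_i\in E_i$ be the components of $y$. There is an integer $M\geq1$, with $M\ll\beta_0$, such that the image of $X+\Lambda$ under the linear map $X\mapsto y_i$ lies in $\varpi^{-M}\CO_{E_i}$ and is a union of cosets of $\varpi^M\CO_{E_i}$. On each such coset the mean of $|\log|y_i||^k$ is $\ll M^k$. Hence the mean of $\sigma(y)^k$ over $X+\Lambda$ is $\ll\beta_0^k$, and we may replace $\beta$ by $\beta_0$.

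Now apply \eqref{rep}, \eqref{const} and \eqref{orb} in turn. For every $r$ we obtain
$$A_k(t)\ll(1+|\log D(t)|)^{2k}\,D(t)^{-1}\,\bsig(t)^{-r}.$$
We conclude by \eqref{logD}.
\end{proof}

\subsection{Expansion by Tate's functional equation}

For $\phi\in C_c^\infty(E)$, let $\widehat\phi(z)=\int_E\phi(y)\psi(-\Tr zy)\,dy$. Tate's local functional equation \cite{Tate}, applied to each $E_i$, reads
\begin{equation}\label{tate}
\int_T\widehat\phi(z)\nu(z)^sdz=\Gamma_T(s)\int_E\phi(y)\nu(y)^{-s}dy,\qquad0<\mathrm{Re}\,s<1.
\end{equation}
Here $\Gamma_T(s)$ is a monomial in $q^{-s}$ times $\prod_i(1-q_i^{s-1})/(1-q_i^{-s})$, where $q_i$ is the order of the residue field of $E_i$. Thus $\Gamma_T$ has a pole of order $d$ at $0$. For $\mathrm{Re}\,s>0$ we can write $\Gamma_T(s)=\sum_j\gamma_T(j)q^{-js}$, where $\gamma_T(j)$ vanishes for large negative $j$ and grows polynomially. If $d=1$, each set $\{z\in T:j\le v(z)<j+n\}$ has volume $1$. Letting $s\to0$ in \eqref{tate} then gives
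\begin{equation}\label{residue}
\lim_{s\to0}s\,\Gamma_T(s)=\frac1{n\ln q}.
\end{equation}

Equation \eqref{tate} extends to every integrable function $\phi$ that is invariant under a lattice. Indeed, both integrals converge absolutely for the characteristic functions of the cosets of the lattice, with bounds independent of the coset. Comparing coefficients of powers of $q^{-s}$, we get for such $\phi$
\begin{equation}\label{tate2}
\int_{z\in T,\ v(z)=j}\widehat\phi(z)\,dz=\int_E\phi(y)\,\gamma_T(j+v(y))\,dy.
\end{equation}

For $s\in i\BR$ define
\begin{align*}
\CJ(s)&=\int_{H\bs G}K_f(x)\,q^{-s\tau(x)}dx,\\
M_T(s)&=\int_{Z\bs T}D(t)^2\omega(t)^{-1}\int_{C\bs G}f(x^{-1}\tilde tx)\,q^{-s\tau(x)}dx\,dt.
\end{align*}
The function $\CJ$ is continuous, by Section \ref{spec}. By \eqref{meas} and Lemma \ref{est}, $M_T$ is smooth and may be differentiated under the integral sign.

\begin{prop}\label{expand}
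For $s\in i\BR$ outside the poles of the $\Gamma_T$, we have
$$\CJ(s)=\sum_{T\in\CT}|W_T|^{-1}\,\Gamma_T(s)\,M_T(s).$$
\end{prop}

\begin{proof}
Let $\CJ_j$ and $\mu_T(j)$ be the integrals defining $\CJ(0)$ and $M_T(0)$, restricted to $\tau(x)=j$. The sequence $\CJ_j$ is summable and $\mu_T$ decreases rapidly. Put
$$\Phi(a,b,g)=\int_\CA f([a,b]u(X))\,\psi(-\Tr gX)\,dX.$$
Since $[g,1]^{-1}[h,h]u(gX)[g,1]=[h^g,h]u(X)$, we have
$$\CJ_j=\int_{v(g)=j}\int_{Z\bs G_1}\Phi(h^g,h,g)\,\omega(h)^{-1}dh\,dg.$$
As $f$ is right invariant under an open subgroup, $\Phi(\cdot,\cdot,g)$ vanishes unless $g$ lies in a fixed lattice of $\CA$. The elements of this lattice with $v(g)=j$ form a compact subset of $G_1$. By \eqref{const}, the double integral therefore converges absolutely.

Apply Weyl's integration formula, writing $h=t^b$ with $b\in\CR$. Then write $g=b^{-1}za$ with $z\in T$ and $a\in\CR$. This gives
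$$\CJ_j=\sum_{T\in\CT}|W_T|^{-1}\int_{Z\bs T}D(t)\,\omega(t)^{-1}\int_{\CR^2}\int_{v(z)=j-v(b^{-1}a)}\Phi(t^a,t^b,b^{-1}za)\,dz\,da\,db\,dt.$$
We have $\Tr(b^{-1}zaX)=\Tr(zy)$. So $\Phi(t^a,t^b,b^{-1}za)=\widehat\phi(z)$, where $\phi(y)dy$ is the image of the measure $f([t^a,t^b]u(X))dX$ under $X\mapsto y$. The function $\phi$ is integrable and invariant under a lattice. By \eqref{tate2}, the integral over $z$ equals
$$\int_\CA f([t^a,t^b]u(X))\,\gamma_T(j+v(X_0))\,dX.$$
Using \eqref{xt}, \eqref{meas} and Lemma \ref{est}, we obtain the identity of sequences
$$\CJ_j=\sum_{T\in\CT}|W_T|^{-1}(\gamma_T*\mu_T)(j).$$
Choose a nonzero polynomial $Q$ such that every $Q(q^{-s})\Gamma_T(s)$ is a Laurent polynomial in $q^{-s}$, and convolve both sides with the coefficients of $Q$. All the sequences are then summable. Their Fourier series give the proposition multiplied by $Q(q^{-s})$, and the proposition follows by continuity.
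\end{proof}

\subsection{Weights annihilated by cusp forms}

Let $\CI=\{0,1,2\}^d\subset\BR^d$, ordered coordinatewise. We write $\wedge$ and $\vee$ for coordinatewise minimum and maximum, and $\mathbf0,\mathbf1,\mathbf2$ for the constant vectors. Call $I\in\CI$ \emph{proper} if $I\ne\mathbf0,\mathbf2$. Let $\CL_I\subset\BR^\CI$ be the space of functions that are affine on $\{J\le I\}$ and affine on $\{J\geq I\}$. No condition is imposed at the points not comparable with $I$. Define a linear form on $\BR^\CI$ by
$$\Delta(\eta)=2\eta(\mathbf1)-\eta(\mathbf0)-\eta(\mathbf2).$$

The group $G$ acts on the right $\CA$-module $V=\CA^2$ of column vectors. Let $e_i\in E$ be the identity element of $E_i$. For $I\in\CI$, put
$$V_I=\bigoplus_{i=1}^d\ker\big(\varepsilon^{I_i}\mid e_iV\big).$$
These are $C$-stable submodules that increase with $I$. We have $V_{\mathbf0}=0$, $V_{\mathbf1}=\CA\oplus0$ and $V_{\mathbf2}=V$. For $x\in G$, define $\eta_x\in\BR^\CI$ by
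$$\eta_x(I)=\frac1n\log\frac{\vol(x\CO^2\cap V_I)}{\vol(\CO^2\cap V_I)}.$$
Then $\eta_{xk}=\eta_x$ for $k\in K$, and $|\eta_x(I)|\ll\sigma(x)$. If $x=[a,b]u(X)k$, then $\eta_x(\mathbf1)=-v(a)$ and $\eta_x(\mathbf2)=-v(a)-v(b)$. Hence
\begin{equation}\label{tauDelta}
\tau(x)=-\Delta(\eta_x).
\end{equation}

\begin{lem}\label{kill}
Let $I$ be proper, and let $p$ be a polynomial on $\BR^\CI$ that is invariant under translation by $\CL_I$. Then $p(\eta_x)$ is left $C$-invariant, and
$$\int_{C\bs G}f(x^{-1}\tilde tx)\,p(\eta_x)\,dx=0,\qquad t\in T_\reg.$$
\end{lem}

\begin{proof}
The stabilizer $P$ of $V_I$ is a proper parabolic subgroup. Let $U$ be its unipotent radical. Let $C'\subset P$ be the group of elements that act on $V_I$ as some element of $C$, and on $V/V_I$ as some possibly different element of $C$. It contains $C$ and $U$, and
$$C'/U=\prod_i\big(E_i[\varepsilon]/\varepsilon^{I_i}\big)^\times\times\prod_i\big(E_i[\varepsilon]/\varepsilon^{2-I_i}\big)^\times$$
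is commutative of dimension $2n=\dim C$.

Let $c\in C'$ and let $J$ be comparable with $I$. Then $c$ stabilizes $V_J$, and $n(\eta_{cx}(J)-\eta_x(J))$ is the logarithm of the modulus of $c$ on $V_J$. An element $[z,z]u(z')\in C$ has modulus $\prod_im_i^{J_i'-J_i}$ on any subquotient $V_{J'}/V_J$, where $m_i$ is the modulus of $z$ on $e_i\CA$. It follows that $\eta_{cx}-\eta_x\in\CL_I$. So $p(\eta_x)$ is left $C'$-invariant. The integral converges absolutely by \eqref{meas} and Lemma \ref{est}.

Since $C'/U$ is commutative, $C'$ acts on $\tilde tU$ by conjugation. The stabilizer of $\tilde t$ is $C$, so the algebraic orbit of $\tilde t$ has dimension $\dim U$ and is Zariski open in $\tilde tU$. As $C$ is the unit group of an algebra, $H^1(F,C)$ is trivial, and the $F$-points of this orbit form a single $C'$-orbit. Thus $c\mapsto c^{-1}\tilde tc$ identifies $C\bs C'$ with an open subset of full measure in $\tilde tU$.

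Under this identification, the measure on $C\bs C'$ induced by a left Haar measure of $C'$ is a multiple of $du$. Indeed, both measures transform under $C'$ by the inverse of the modulus character of $C'$ on $U$. Now integrate in stages, first over $C\bs C'$ and then over $C'\bs G$. The inner integral is a multiple of $p(\eta_x)\int_Uf(x^{-1}\tilde tux)\,du$, which vanishes by \eqref{cusp}.
\end{proof}

\subsection{A polynomial identity}

\begin{lem}\label{poly}
Suppose that $d\geq2$ and $0\le j\le d$. Then $\Delta^j=\sum_{I\text{ proper}}p_I$, where each $p_I$ is a polynomial on $\BR^\CI$ invariant under translation by $\CL_I$.
\end{lem}

\begin{proof}
Directional derivatives preserve invariance, so we may assume $j=d$. It suffices to prove the identity on a nonempty open set. We shall realize $\Delta(\eta)^d/d!$ as the volume of a simplex, and cut this simplex into pieces whose volumes have the required invariance.

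Let $(\delta_i)$ be the standard basis of $\BR^d$. Let $\Omega\subset\BR^\CI$ be the open set of functions $\eta$ such that $\Delta(\eta)>0$ and:
\begin{itemize}
\item[(a)] $\eta(I)+\eta(J)>\eta(I\wedge J)+\eta(I\vee J)$ whenever $I$ and $J$ are not comparable;
\item[(b)] $2\eta(I)>\eta(I+\delta_i)+\eta(I-\delta_i)$ whenever $I_i=1$;
\item[(c)] $\eta$ is not affine on any set of $d+2$ points of $\CI$ that affinely spans $\BR^d$.
\end{itemize}
The function $I\mapsto-(\sum_iI_i)^2$ satisfies all the inequalities, and (c) only removes finitely many hyperplanes. So $\Omega$ is not empty. For $\eta\in\Omega$, the simplex
$$\Sigma(\eta)=\Big\{y\in\BR_{\geq0}^d:\sum_iy_i\le\Delta(\eta)\Big\}$$
has volume $\Delta(\eta)^d/d!$. For $y\in\BR^d$, define $\theta_y\in\BR^\CI$ by $\theta_y(J)=\frac12\sum_{i:J_i=1}y_i$. Then $\Delta(\theta_y)=\sum_iy_i$.

\emph{Step 1: the dissection.} Fix a point $\zeta\in(0,2)^d$ that lies in no proper affine subspace spanned by points of $\CI$. Consider the sets $S\subset\CI$ of $d+1$ affinely independent points whose convex hull contains $\zeta$. For each of them, let $\phi_{S,y}$ be the unique function that vanishes on $S$ and differs from $\theta_y-\eta$ by an affine function. Put
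$$R_S(\eta)=\{y\in\Sigma(\eta):\phi_{S,y}\le0\text{ on }\CI\}.$$

These polytopes cover $\Sigma(\eta)$. To see this, take the upper face above $\zeta$ of the convex hull of the graph of $\theta_y-\eta$, and apply Carath\'eodory's theorem.

They overlap in sets of measure zero. Suppose that $y\in R_S\cap R_{S'}$ with $S\neq S'$. The affine function $\phi_{S,y}-\phi_{S',y}$ is $\geq0$ on $S$ and $\le0$ on $S'$, so it vanishes at $\zeta$. As $\zeta$ is interior to the convex hull of $S$, this function is zero. Hence $\phi_{S,y}(J)=0$ for $J\in S'\setminus S$. This is an affine equation in $y$, and by (c) it fails at $y=0$. We conclude that
\begin{equation}\label{dissect}
\Delta(\eta)^d/d!=\sum_S\vol R_S(\eta).
\end{equation}

\emph{Step 2: the choice of $I$.} The function $\theta_y$ and all affine functions satisfy (a) with equality. So $\phi=\phi_{S,y}$ satisfies
\begin{equation}\label{super}
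\phi(I)+\phi(J)<\phi(I\wedge J)+\phi(I\vee J)\qquad\text{for $I,J$ not comparable}.
\end{equation}
Thus $R_S$ is empty unless $S$ is totally ordered, which we now assume. As $S$ lies in no face of the cube, $\min S\le\mathbf1\le\max S$. If $S$ contains a proper element comparable with $\mathbf1$, let $I$ be such an element (first case). Otherwise $S$ contains $\mathbf0$ and $\mathbf2$, and we let $I$ be any third element of $S$ (second case). Such an element exists because $d\geq2$. Let $\CI_I\supset S$ be the set of points comparable with $I$.

We claim that $R_S(\eta)$ is defined in $\BR^d$ by the following conditions alone:
\begin{equation}\label{local}
\phi\le0\text{ on }\CI_I;\qquad y_i\geq0\text{ for all $i$ with }I_i\ne1;\qquad\Delta(\phi)\le0\text{ in the first case}.
\end{equation}
They are necessary, since $\Delta(\phi)=\sum_iy_i-\Delta(\eta)$. Conversely, assume that they hold. As $\phi(I)=0$, \eqref{super} gives $\phi\le0$ on all of $\CI$. If $I_i=1$, then
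$$0\le2\phi(I)-\phi(I+\delta_i)-\phi(I-\delta_i)=y_i-\big(2\eta(I)-\eta(I+\delta_i)-\eta(I-\delta_i)\big),$$
so $y_i>0$ by (b). In the second case, $\Delta(\phi)=2\phi(\mathbf1)\le0$ holds automatically. This proves the claim. Note that \eqref{local} involves $\phi$ only through its restriction to $\CI_I$, because $\mathbf1\in\CI_I$ in the first case.

\emph{Step 3: invariance.} Let $\lambda\in\CL_I$. Let $\alpha^-,\alpha^+\in\BR^d$ be gradients of $\lambda$ on $\{J\le I\}$ and on $\{J\geq I\}$. If $I_i\neq1$, one of $\alpha_i^-,\alpha_i^+$ is arbitrary, and we take them equal. For $J\in\CI_I$ we have
$$\lambda(J)=\lambda(I)+\sum_i\frac{\alpha_i^++\alpha_i^-}2(J_i-I_i)+\sum_{i:I_i=1}\frac{\alpha_i^+-\alpha_i^-}2|J_i-1|.$$
So on $\CI_I$ the function $\lambda$ differs from $\theta_\alpha$ by an affine function, where $\alpha=\alpha^--\alpha^+$. Replacing $(\eta,y)$ by $(\eta+\lambda,y+\alpha)$ therefore changes neither the restriction of $\phi_{S,y}$ to $\CI_I$ nor the coordinates $y_i$ with $I_i\ne1$. By \eqref{local},
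$$R_S(\eta+\lambda)=R_S(\eta)+\alpha\qquad\text{whenever }\eta,\ \eta+\lambda\in\Omega.$$

Finally, $R_S(\eta)$ is a polytope defined by inequalities whose linear parts are fixed and whose constant terms are linear in $\eta$. Its volume is thus a piecewise polynomial function of $\eta$. Choose a ball in $\Omega$ on which all these volumes are polynomials. Each of them has zero derivative along the corresponding space $\CL_I$ on this ball, hence everywhere. Now \eqref{dissect} proves the lemma.
\end{proof}

\begin{rmk}
For $d=2$ the lemma can be checked by hand. Write $\eta_{ij}=\eta(i,j)$ and put
$$L_1=2\eta_{10}-\eta_{00}-\eta_{20},\qquad L_2=2\eta_{21}-\eta_{20}-\eta_{22},\qquad L_3=\eta_{11}+\eta_{20}-\eta_{10}-\eta_{21}.$$
Then $\Delta=L_1+L_2+2L_3$. The pairs $(L_1,L_2)$, $(L_2,L_3)$ and $(L_1,L_3)$ vanish on $\CL_{(2,0)}$, $\CL_{(1,0)}$ and $\CL_{(2,1)}$ respectively. A monomial of degree at most $2$ omits one of the three forms.
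\end{rmk}

\subsection{Computation of the elliptic terms}

\begin{prop}\label{ell}
Let $T\in\CT_\el$ and $t\in T_\reg$. Then the limit \eqref{cpi} exists, and
$$c_\pi(t)=-\frac1n\int_{C\bs G}f(x^{-1}\tilde tx)\,\tau(x)\,dx.$$
\end{prop}

\begin{proof}
Let $\lambda=1-\epsilon$, with $\epsilon\in F^\times$ small. Then $[t,\lambda t]$ is regular in $G$ and $f$ is left invariant under $[1,\lambda]$. By \eqref{arthur} and \eqref{weight},
$$\Theta_\pi([t,\lambda t])=-\frac2n\int_{\CR^2}\int_\CA f\big(u(-Y)[t^a,\lambda t^b]u(Y)\big)\rho(Y)\,dY\,da\,db.$$
The argument of $f$ equals $[t^a,\lambda t^b]u(X)$, where $aXb^{-1}=(1-\lambda\Ad t^{-1})(aYb^{-1})$. The operator $1-\lambda\Ad t^{-1}$ acts on $E$ as the scalar $\epsilon$. On $E^\perp$ it tends to an invertible operator as $\epsilon\to0$. Hence $dX=|\epsilon|^nD(t)\,dY$ and $Y=\epsilon^{-1}X_0+X_1$. Here, for fixed $a,b,X$, the element $X_1$ stays bounded as $\epsilon\to0$, and $\rho(X_1)\ll\beta$ uniformly in $\epsilon$.

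By \eqref{cusp}, we may add a constant to the weight without changing the integral over $X$. Thus
$$\frac12|\epsilon|^n\,\Theta_\pi([t,\lambda t])=-\frac1{nD(t)}\int_{\CR^2}\int_\CA f([t^a,t^b]u(X))\,\rho_\epsilon\,dX\,da\,db,$$
where
$$\rho_\epsilon=\rho(\epsilon^{-1}X_0+X_1)+n\log|\epsilon|=\frac1n\log\frac{\vol\big(\epsilon\CO+(X_0+\epsilon X_1)\CO\big)}{\vol(\CO)}.$$
If $y\neq0$, the lattice in the numerator equals $X_0\CO$ for small $\epsilon$. So $\rho_\epsilon\to-v(X_0)=\tau(x_t)$ almost everywhere. Replacing $X_1$ by $0$ changes $\rho_\epsilon$ by at most $\rho(X_1)$, and gives a number between $-v(X_0)$ and $\rho(X_0)$. Therefore $|\rho_\epsilon|\ll\beta$, uniformly in $\epsilon$. By Lemma \ref{est} we may pass to the limit under the integral sign, and \eqref{meas} gives the result.
\end{proof}

\subsection{Proof of the geometric side}

We let $s\to0$ along $i\BR$ in Proposition \ref{expand}. The left side tends to $\int_{H\bs G}K_f$.

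Suppose that $T$ is not elliptic, so $d\geq2$. By \eqref{tauDelta} and Lemmas \ref{kill} and \ref{poly},
$$\int_{C\bs G}f(x^{-1}\tilde tx)\,\tau(x)^jdx=0,\qquad0\le j\le d,\quad t\in T_\reg.$$
Hence $M_T(s)=O(|s|^{d+1})$. Since $\Gamma_T(s)=O(|s|^{-d})$, the term indexed by $T$ tends to $0$.

Suppose that $T$ is elliptic. Lemma \ref{kill} with $I=\mathbf1$ and $p=1$ gives $M_T(0)=0$. By Proposition \ref{ell},
$$M_T'(0)=n\ln q\int_{Z\bs T}D(t)^2c_\pi(t)\,\omega(t)^{-1}dt,$$
and this integral converges absolutely by Lemma \ref{est}. By \eqref{residue}, $\Gamma_T(s)M_T(s)$ tends to $\int_{Z\bs T}D(t)^2c_\pi(t)\omega(t)^{-1}dt$. This completes the proof of Theorem \ref{trace}, and with it the proof of Theorem \ref{main2}. \qed

\section{The multiplicities over $L$-packets}\label{appl}

We now prove Theorem \ref{main1}. Write $\CA=M_r(\mathcal D)$ and $\CA'=M_{r'}(\mathcal D')$, with $\mathcal D$ and $\mathcal D'$ division algebras. By \cite{DKV}, the representations $\pi$ and $\pi'$ have the same central character, and
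$$\Theta_\pi(\gamma)=(-1)^{2r-2r'}\Theta_{\pi'}(\gamma')=\Theta_{\pi'}(\gamma')$$
whenever $\gamma$ and $\gamma'$ are regular semisimple with the same reduced characteristic polynomial. If the central character is not $\omega^n$, both multiplicities are zero. Otherwise Theorem \ref{main2} applies to both representations.

Every field extension $E/F$ of degree $n$ embeds in $\CA$ and in $\CA'$. By the Skolem--Noether theorem, the conjugacy classes of elliptic maximal tori of both $\CA^\times$ and $\CA'^\times$ are indexed by the isomorphism classes of these extensions, and in both groups the Weyl group of $E^\times$ is $\mathrm{Aut}(E/F)$. For a regular element $t\in E^\times$, the numbers $D(t)$ and $\omega(t)$ depend only on the characteristic polynomial of $t$. The character identity for $[t,\lambda t]$ and the definition \eqref{cpi} give $c_\pi(t)=c_{\pi'}(t)$. So the right sides of \eqref{mult} for $\pi$ and $\pi'$ agree term by term, and $m(\pi,\omega)=m(\pi',\omega)$. \qed

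\end{document}
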